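\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amssymb,amsmath,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact freezing conditions and robustness bounds for Fisher and Wigner-Yanase information correlations, with application to XYZ-Heisenberg qubits with DM and KSEA interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the local quantum Fisher information (LQFI) and the local quantum uncertainty (LQU) of an arbitrary qubit-qudit state survive unital noise on the qubit without loss. Both strictly decrease unless the noise is a dephasing. Under dephasing, each has at most one plateau, which must begin at the initial time, and we give necessary and sufficient conditions for it in every finite dimension and rank. The two quantifiers differ: LQFI can freeze on trajectories ending in an open set of fully dephased states, whereas for LQU this set has measure zero. We list all two-qubit states with frozen LQU and derive tight lower bounds on both quantifiers in terms of the initial negativity. For two thermal XYZ-Heisenberg qubits with Dzyaloshinskii--Moriya (DM) and Kaplan--Shekhtman--Entin-Wohlman--Aharony (KSEA) interactions, there are exactly two freezing regimes. In one of them, which requires a magnetic field, LQFI is exactly constant while LQU strictly decays.
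\end{abstract}
\maketitle

\section{Introduction}

Mixed quantum states can carry non-classical correlations even when they are separable \cite{Ollivier,Henderson,Adesso}. Two quantifiers of such correlations are computable whenever the measured party is a qubit. The local quantum uncertainty (LQU) is the least skew information of a local observable \cite{Girolami13}. The local quantum Fisher information (LQFI), or interferometric power, is the sensitivity that a probe guarantees for a local phase shift about an unknown axis \cite{Girolami14,Kim}.

Correlations of this kind can stay exactly constant for a finite time under dephasing. This freezing was discovered for the discord of Bell-diagonal states \cite{Mazzola} and characterized within that class in Ref.~\cite{You}. On the same states it is shared by many other quantifiers, including LQU \cite{Aaronson,Cianciaruso}. Beyond Bell-diagonal states, exact conditions are known for the geometric discord of $X$ states \cite{Song}, and for the discord and work deficit of a subclass of magnetized $X$ states \cite{Chanda}. For LQFI, sudden changes and the absence of sudden death have been established on particular two-qubit families \cite{Zhu1,Zhu2}. These criteria rest on closed formulas for special states. We know of no criterion for LQFI or LQU that covers all states, even for two qubits.

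Heisenberg spin models are a standard setting for these questions. For the XYZ model with DM and KSEA interactions, the thermal LQFI and LQU were obtained without a field in Ref.~\cite{Fedorova} and with a field in Ref.~\cite{Yurischev}. Gaidi \emph{et al.} \cite{Gaidi} then exposed the thermal state to dephasing. They concluded from plots that LQFI is more robust than negativity and LQU, and that it freezes temporarily.

Here we replace these two observations by exact statements, valid for every state of a qubit and a finite-dimensional partner. The partner may, for instance, be the rest of a spin chain. Section~\ref{sec2} describes the model and the noise, and Section~\ref{sec3} the quantifiers. Section~\ref{sec4} shows that dephasing is the only unital noise compatible with freezing. Section~\ref{sec5} contains the robustness bounds, the freezing criterion (Result 3, our main result) and its consequences for the Heisenberg model. Section~\ref{sec6} concludes.

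\section{Theoretical Model}\label{sec2}

Let $\sigma_{x,y,z}$ be the Pauli matrices of the measured qubit $A$. When the partner is also a qubit, we write $\tau_{x,y,z}$ for its Pauli matrices. The spin model is
\begin{align}
\mathcal H={}&J_x\sigma_x\tau_x+J_y\sigma_y\tau_y+J_z\sigma_z\tau_z+B(\sigma_z+\tau_z)\notag\\
&+D_z(\sigma_x\tau_y-\sigma_y\tau_x)+\Gamma_z(\sigma_x\tau_y+\sigma_y\tau_x).\label{H}
\end{align}
We set
\begin{gather}
r_1=\sqrt{(J_x-J_y)^2+4\Gamma_z^2},\qquad r_3=\sqrt{r_1^2+4B^2},\notag\\
r_2=\sqrt{(J_x+J_y)^2+4D_z^2},
\end{gather}
and $C_k=\cosh\beta r_k$, $S_k=\sinh\beta r_k$, with $0<\beta=1/T<\infty$. The Gibbs state is an $X$ state. Local rotations about $z$ make its coherences $u=\rho_{14}$ and $v=\rho_{23}$ nonnegative, and then \cite{Yurischev}
\begin{gather}
\rho_{11},\rho_{44}=\frac{e^{-\beta J_z}}{Z}\Big(C_3\mp\frac{2B}{r_3}S_3\Big),\quad
u=\frac{e^{-\beta J_z}r_1S_3}{Zr_3},\notag\\
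\rho_{22}=\rho_{33}=\frac{e^{\beta J_z}C_2}{Z},\qquad v=\frac{e^{\beta J_z}S_2}{Z},\label{gibbs}
\end{gather}
where $Z=2e^{-\beta J_z}C_3+2e^{\beta J_z}C_2$.

Most of our analysis concerns an arbitrary state $\rho$ of $A$ and a partner of dimension $d$. Dephasing of $A$ with strength $\gamma=1-e^{-\Gamma t}$ produces
\begin{equation}
\rho_s=\frac{1+s}{2}\rho+\frac{1-s}{2}\sigma_z\rho\sigma_z=\begin{pmatrix}P&sX\\ sX^\dagger&R\end{pmatrix},\label{deph}
\end{equation}
where $s=1-\gamma$ falls from $1$ to $0$ and the blocks are $d\times d$. This map leaves all populations unchanged. (The evolved matrix printed in Ref.~\cite{Gaidi} also damps two populations and is not normalized.) A rotation of $A$ about $z$ commutes with the noise and multiplies $X$ by a phase.

Given $P,R\ge0$, positivity of $\rho$ is equivalent to
\begin{equation}
X=\sqrt P\,Y\sqrt R,\qquad \|Y\|\le1,\label{Y}
\end{equation}
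where $Y$ maps the support of $R$ into that of $P$ and vanishes on $\ker R$. We write $P=\sum_iP_i\Pi_i$ and $R=\sum_jR_j\Pi'_j$ for the spectral decompositions.

\section{Quantifiers of Non-local Correlations}\label{sec3}

Throughout, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. The eigenvalues of $\rho$ are $p_m$, and $H_{mn}$ are the entries of an observable $H$ in its eigenbasis. Terms with a vanishing denominator are omitted from all sums.

\paragraph*{\bf Entanglement negativity:} We use $\cN(\rho)=\|\rho^{T_A}\|_1-1$, which is convex and vanishes on separable states \cite{Vidal}.

\paragraph*{\bf Local quantum uncertainty:} The LQU is $\cU(\rho)=\min_{|\mathbf n|=1}I(\rho,\mathbf n\cdot\boldsymbol\sigma)$, where
\begin{equation}
I(\rho,H)=\frac12\sum_{m,n}(\sqrt{p_m}-\sqrt{p_n})^2|H_{mn}|^2 .
\end{equation}

\paragraph*{\bf Local quantum Fisher information:} The LQFI is $\cQ(\rho)=\min_{|\mathbf n|=1}F(\rho,\mathbf n\cdot\boldsymbol\sigma)$, where
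\begin{equation}
F(\rho,H)=\frac12\sum_{m,n}\frac{(p_m-p_n)^2}{p_m+p_n}|H_{mn}|^2 .
\end{equation}
The symbol $\cC$ stands for either $\cQ$ or $\cU$. It vanishes exactly when $\rho$ commutes with some $\mathbf n\cdot\boldsymbol\sigma$. The corresponding information of $\rho_s$ is a quadratic form $\mathbf n^TM(s)\mathbf n$, and $\cC(\rho_s)$ is the least eigenvalue of the real symmetric matrix $M(s)$.

\paragraph*{\bf A common variational form:} We treat both quantifiers with the integral method used for monotone metrics \cite{Lesniewski}. For $0<\lambda<1$ and $\mu=1-\lambda$, let
\begin{equation}
F_\lambda(\rho,H)=\frac14\sum_{m,n}\frac{(p_m-p_n)^2}{\lambda p_m+\mu p_n}|H_{mn}|^2 .
\end{equation}
The measure $d\nu=(4/\pi)\sqrt{\lambda\mu}\,d\lambda$ satisfies $\int d\nu/(\lambda p+\mu q)=2/(\sqrt p+\sqrt q)^2$. Hence
\begin{equation}
F=F_{1/2},\qquad I=\int_0^1F_\lambda\,d\nu .\label{mix}
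\end{equation}
For any operator $L$, put $\|L\|_\rho^2=\Tr L^\dagger(\lambda\rho L+\mu L\rho)$. Completing the square entry by entry gives
\begin{equation}
4F_\lambda(\rho,H)=\max_L\big\{2\re\Tr L^\dagger[H,\rho]-\|L\|_\rho^2\big\},\label{var}
\end{equation}
and the maximizers are exactly the solutions of
\begin{equation}
\lambda\rho L+\mu L\rho=[H,\rho].\label{sld}
\end{equation}

\section{Analytical results for unital noise}\label{sec4}

Monotonicity of LQFI under unital qubit channels is stated in Ref.~\cite{Bromley}. The argument there passes through the claim that a dilation of the channel does not raise $\cQ$. That claim fails for complete dephasing of a qubit in the product state $\ket+$, which has $\cQ=0$ but becomes maximally entangled with the environment. We give an independent proof, which also covers LQU and restricts the cases of equality.

\paragraph*{\bf Result 1 (only dephasing permits freezing):} \emph{For every unital channel $\Lambda$ on $A$, $\cC(\Lambda\rho)\le\cC(\rho)$. If $\cC(\Lambda\rho)=\cC(\rho)>0$, then $\Lambda$ is a map of the form (\ref{deph}), preceded and followed by unitaries.}

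\emph{Proof.} Let $H=\mathbf n\cdot\boldsymbol\sigma$ be optimal for $\rho$, with eigenvectors $\ket{h_\pm}$. The outputs $\Lambda(\ket{h_\pm}\bra{h_\pm})$ sum to the identity. Both are therefore diagonal in the eigenbasis $\ket{h'_\pm}$ of some $H'=\mathbf n'\cdot\boldsymbol\sigma$ with $|\mathbf n'|=1$. A Stinespring isometry $V$ of $\Lambda$ then has the form
\begin{equation}
V\ket{h_\pm}=\ket{h'_+}\ket{a_\pm}+\ket{h'_-}\ket{b_\pm},\qquad \langle a_\pm|b_\pm\rangle=0 .
\end{equation}
Let $E_\pm$ be the span of $\ket{a_\pm}$ and $\ket{b_\pm}$ in the environment $E$. Let $K_\pm$ act as $+1$ on $\ket{a_\pm}$, as $-1$ on $\ket{b_\pm}$, and as $0$ on $E_\pm^\perp$. Then $H'V\ket{h_\pm}=K_\pm V\ket{h_\pm}$, which means
\begin{equation}
H'V=K_0V+K_1VH,\qquad K_{0,1}=\tfrac12(K_+\pm K_-).
\end{equation}
Operators on $E$ are cyclic under $\Tr_E$, so $K_0$ drops out of the commutator with $\rho'=\Lambda\rho$:
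\begin{equation}
[H',\rho']=\Tr_E\big(K_1V[H,\rho]V^\dagger\big).
\end{equation}
Given $L'$, set $L=V^\dagger(L'\otimes K_1)V$. Then $\Tr L'^\dagger[H',\rho']=\Tr L^\dagger[H,\rho]$. With $\kappa=\|K_1V\|^2\le1$, we also have $\|L\sqrt\rho\|_2^2\le\kappa\|L'\sqrt{\rho'}\|_2^2$ and $\|\sqrt\rho L\|_2^2\le\kappa\|\sqrt{\rho'}L'\|_2^2$. Thus $\|L\|_\rho^2\le\kappa\|L'\|_{\rho'}^2$. Inserting $L/\kappa$ in Eq.~(\ref{var}) yields
\begin{equation}
F_\lambda(\rho',H')\le\kappa F_\lambda(\rho,H),
\end{equation}
which is trivial if $\kappa=0$. By Eq.~(\ref{mix}), $\cC(\rho')\le\kappa\,\cC(\rho)$.

If $\cC(\rho')=\cC(\rho)>0$, then $\kappa=1$. Some unit vector $\ket\phi$ then has $\|K_\pm V\phi\|=1$ for both signs, so $V\ket\phi\in\mathbb C^2\otimes(E_+\cap E_-)$. Up to input and output unitaries, every unital qubit channel is a mixture of the four Pauli conjugations \cite{King}. Suppose that at least three weights are nonzero. The Kraus rank $\dim(E_++E_-)$ is then at least three, so $\dim(E_+\cap E_-)\le1$ and $\Lambda(\ket\phi\bra\phi)$ is pure. This is impossible, because such a mixture strictly contracts all three Bloch axes. At most two weights are therefore nonzero, which is a dephasing up to unitaries. \hfill$\square$

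\section{Dynamics of Negativity, LQU and LQFI under dephasing}\label{sec5}

\paragraph*{\bf Result 2 (tight robustness bounds):} \emph{For every state and $0\le s\le1$,}
\begin{equation}
\cN(\rho_s)^2\le s^2\cN(\rho)^2\le\cQ(\rho_s)\le1-[1-\cU(\rho_s)]^2 .\label{chain}
\end{equation}
\emph{For each initial negativity in $[0,1]$, one state saturates all three inequalities at all times.}

At $s=1$ and $d=2$, the middle inequality follows from the bound of Ref.~\cite{Bromley} by the squared concurrence. The last inequality is an elementary refinement of $F\le2I$ \cite{Luo}. What Eq.~(\ref{chain}) adds is that the \emph{initial} entanglement bounds $\cQ$ and $\cU$ from below at all times, even after the entanglement has died.

\emph{Proof.} The first inequality follows from convexity, since $\rho_s=s\rho+(1-s)\rho_0$ and $\rho_0$ is separable. For the second we use the trace-distance discord \cite{Nakano},
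\begin{equation}
\cD(\rho)=\tfrac12\min_{|\mathbf n|=1}\|[\mathbf n\cdot\boldsymbol\sigma,\rho]\|_1 .
\end{equation}
In the optimal basis of $A$, $\cD$ is the trace norm of the off-diagonal part of $\rho$. Partial transposition preserves that norm and fixes the diagonal part, which gives the known bound $\cN\le\cD$. Inserting in Eq.~(\ref{var}) the optimal multiple of the polar unitary of $[H,\rho]$ gives $4F\ge\|[H,\rho]\|_1^2$, so $\cQ\ge\cD^2$.

Now let $s>0$, let $H$ be optimal for $\cD(\rho_s)$, and put $\chi=(\rho_s+H\rho_sH)/2$. The inverse of the map (\ref{deph}) is
\begin{equation}
\Phi(O)=\frac{(1+s)O-(1-s)\sigma_zO\sigma_z}{2s},
\end{equation}
and it enlarges trace norms by at most a factor $1/s$. Since $\chi$ has the form $\openone\otimes\chi_0+H\otimes\chi_1$, the operator $\Phi(\chi)$ commutes with the unit spin observable $H'\propto\Phi(H)$. Therefore
\begin{equation}
\cD(\rho)\le\tfrac12\|[H',\Phi(\rho_s-\chi)]\|_1\le\frac{\|\rho_s-\chi\|_1}{s}=\frac{\cD(\rho_s)}{s}.
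\end{equation}
Combining these bounds,
\begin{equation}
\cQ(\rho_s)\ge s^2\cD(\rho)^2\ge s^2\cN(\rho)^2 .\label{nodeath}
\end{equation}

For the third inequality, the weights $(p_m+p_n)|H_{mn}|^2/2$ sum to one when $H^2=\openone$. With $\zeta=2\sqrt{p_mp_n}/(p_m+p_n)$, their averages give $1-I=\langle\zeta\rangle$ and $1-F=\langle\zeta^2\rangle\ge(1-I)^2$. It remains to choose $H$ optimal for $\cU$.

Finally, mix the Bell states $(\ket{00}\pm\ket{11})/\sqrt2$ with weights $(1\pm N)/2$. Then $\cN(\rho_s)=sN$, $\cQ(\rho_s)=s^2N^2$ and $\cU(\rho_s)=1-\sqrt{1-s^2N^2}$. \hfill$\square$

\medskip
A nonzero negativity thus never freezes. To state when $\cQ$ and $\cU$ do, define
\begin{equation}
W=\sum_{i,j}\frac{2\sqrt{P_iR_j}}{P_i+R_j}\Pi_i\Pi'_j,\qquad w_\theta=P^{i\theta}R^{-i\theta},
\end{equation}
where the powers are taken on the supports and vanish on the kernels. Let $k_{ij}=(P_i+R_j)^{-1}$ for LQFI and $k_{ij}=(\sqrt{P_i}+\sqrt{R_j})^{-2}$ for LQU, and set
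\begin{align}
f&=\sum_{i,j}k_{ij}(P_i-R_j)^2\Tr\Pi_i\Pi'_j,\notag\\
g&=4\sum_{i,j}k_{ij}\|\Pi_iX\Pi'_j\|_2^2 .
\end{align}

\paragraph*{\bf Result 3 (freezing criterion):} \emph{Let $\cC(\rho)>0$. Either $\cC(\rho_s)$ decays strictly at all times, or there is $s_*\in(0,1)$ such that $\cC(\rho_s)=f$ for $s_*\le s\le1$, with strict decay afterwards. The second case, which we call freezing, occurs if and only if the following two conditions hold after a suitable rotation of $A$ about $z$.}

\emph{(i) For LQFI,}
\begin{equation}
\begin{gathered}
YW^\dagger\text{ and }W^\dagger Y\text{ are Hermitian},\\
\Tr(RW^\dagger Y)=\Tr(PYW^\dagger).
\end{gathered}\label{condQ}
\end{equation}
\emph{For LQU,}
\begin{equation}
Yw_\theta^\dagger\text{ and }w_\theta^\dagger Y\text{ are Hermitian for all }\theta\in\mathbb R.\label{condU}
\end{equation}

\emph{(ii) At $s=1$,}
\begin{equation}
M_{zz}-f>\frac{M_{yz}^2}{M_{yy}-f},\label{gap}
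\end{equation}
\emph{where the right side is read as zero if $M_{yy}=f$.}

\emph{Condition (i) alone implies}
\begin{equation}
\min\{f,s^2g\}\le\cC(\rho_s)\le\min\{f,M_{zz}(s)\},\label{sandwich}
\end{equation}
\emph{with equality on the right if the rotated $\rho$ is a real matrix.}

\emph{Proof. Step 1: convexity.} For $\mathbf n\in\mathbb R^3$ and $-1\le s\le1$, let
\begin{align}
\Delta_s&=[n_x\sigma_x+n_y\sigma_y,\rho_s]+n_z[\sigma_z,\rho],\notag\\
4G_\lambda(s,\mathbf n)&=\sup_L\big\{2\re\Tr L^\dagger\Delta_s-\|L\|_{\rho_s}^2\big\}.\label{G}
\end{align}
Put $G=G_{1/2}$ for LQFI and $G=\int G_\lambda d\nu$ for LQU. Since $[\sigma_z,\rho_s]=s[\sigma_z,\rho]$, for $s\neq0$ we have
\begin{equation}
G(s,\mathbf n)=\tilde{\mathbf n}^TM(s)\tilde{\mathbf n},\qquad\tilde{\mathbf n}=(n_x,n_y,n_z/s).\label{GM}
\end{equation}
The expression in braces in Eq.~(\ref{G}) is affine in $s$, so $G_\lambda$ is convex and lower semicontinuous. It is finite at $s=\pm1$, hence finite and continuous on $[-1,1]$. It is also even, because $\sigma_z\rho_s\sigma_z=\rho_{-s}$ and $\sigma_z\Delta_s\sigma_z=-\Delta_{-s}$. Thus $G$ is convex, nondecreasing and continuous on $[0,1]$, where for LQU we use dominated convergence. At $s=0$, evaluation in the eigenbasis of $P\oplus R$ gives
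\begin{align}
G(0,\mathbf n)&=f(n_x^2+n_y^2)+gn_z^2+2n_z\re[(n_x+in_y)c],\notag\\
c&=2\sum_{i,j}k_{ij}(R_j-P_i)\Tr(\Pi'_j\Pi_iX).\label{G0}
\end{align}
In particular, $M_{xx}(s)\ge f$ and $M_{yy}(s)\ge f$.

\emph{Step 2: when $M_{xx}=f$.} We claim that $M_{xx}(s)=f$ for one $s>0$ if and only if this holds for all $s$, and if and only if the Hermiticity conditions in (i) hold. We use the common-maximizer method for equality in convexity inequalities \cite{JencovaRuskai}.

Fix $\lambda$ and $H=\sigma_x$. At $s=0$, Eq.~(\ref{sld}) is solved by
\begin{equation}
L_0=\begin{pmatrix}0&\ell\\ \ell'&0\end{pmatrix},\qquad \ell=\sum_{i,j}\frac{R_j-P_i}{\lambda P_i+\mu R_j}\Pi_i\Pi'_j,
\end{equation}
where $\ell'$ is $\ell$ with $P$ and $R$ interchanged. By the block structure, the value of the braces in Eq.~(\ref{G}) at $L_0$ does not depend on $s$. So $F_\lambda(\rho_s,\sigma_x)=F_\lambda(\rho_0,\sigma_x)$ exactly when $L_0$ solves Eq.~(\ref{sld}) for $\rho_s$. For $s>0$ this is the $s$-independent system
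\begin{equation}
\begin{aligned}
X(1+\lambda\ell')&=(1-\mu\ell)X^\dagger,\\
X^\dagger(1+\lambda\ell)&=(1-\mu\ell')X.
\end{aligned}\label{blocks}
\end{equation}
Let $W_\lambda=\sum_{i,j}\sqrt{P_iR_j}\,(\lambda P_i+\mu R_j)^{-1}\Pi_i\Pi'_j$. Term by term, one has
\begin{align*}
(1-\mu\ell)\sqrt R&=\sqrt PW_\lambda,&\sqrt P(1+\lambda\ell)&=W_\lambda\sqrt R,\\
(1-\mu\ell')\sqrt P&=\sqrt RW_\mu^\dagger,&\sqrt R(1+\lambda\ell')&=W_\mu^\dagger\sqrt P.
\end{align*}
We insert Eq.~(\ref{Y}) in Eq.~(\ref{blocks}) and cancel the outer square roots on their supports. The system becomes
\begin{equation}
YW_\mu^\dagger=W_\lambda Y^\dagger,\qquad Y^\dagger W_\lambda=W_\mu^\dagger Y.\label{Wl}
\end{equation}
At $\lambda=1/2$ this proves the claim for LQFI.

For LQU, $M_{xx}(s)-f$ is the integral of a continuous nonnegative function of $\lambda$. It vanishes exactly when Eq.~(\ref{Wl}) holds for every $\lambda$. For $\omega>0$, let $O_\omega$ be the sum of $\Pi_i\Pi'_j$ over the pairs with $P_i=\omega R_j>0$, and let $\varphi_\omega(\lambda)=\sqrt\omega/(\lambda\omega+\mu)$. Then $W_\lambda=\sum_\omega\varphi_\omega O_\omega$ and $W_\mu=\sum_\omega\varphi_\omega O_{1/\omega}$. The functions $\varphi_\omega$ are linearly independent, since $\varphi_1=1$ and the others have distinct poles. The condition is therefore
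\begin{equation}
YO_{1/\omega}^\dagger=O_\omega Y^\dagger,\qquad Y^\dagger O_\omega=O_{1/\omega}^\dagger Y\label{Om}
\end{equation}
for all $\omega$. As $w_\theta=\sum_\omega\omega^{i\theta}O_\omega$, this is Eq.~(\ref{condU}).

\emph{Step 3: the cross terms.} Assume the Hermiticity conditions. The form $G(s,\cdot)-G(0,\cdot)$ is nonnegative and vanishes on the $x$ axis, so it contains no term in $n_x$. Hence
\begin{equation}
M_{xy}(s)=0,\qquad M_{xz}(s)=s\re c.\label{cross}
\end{equation}
For LQFI, $c=\Tr(RW^\dagger Y)-\Tr(PYW^\dagger)$, which is real. For LQU,
\begin{equation}
c=2\sum_\omega\frac{\sqrt\omega(1-\omega)}{(1+\sqrt\omega)^2}\eta_\omega,\qquad\eta_\omega=\Tr(RO_\omega^\dagger Y).
\end{equation}
The second relation in Eq.~(\ref{Om}) gives $\eta_\omega=\eta_{1/\omega}^*$. Since $PO_\omega=\omega O_\omega R$, we have $\omega\eta_\omega=\Tr(PYO_\omega^\dagger)$, and the first relation gives $\omega\eta_\omega=\eta_{1/\omega}^*/\omega$. So $\eta_\omega=0$ for $\omega\ne1$, and $c=0$. For both quantifiers, (i) is thus equivalent to $M_{xx}(1)=f$ together with $M_{xz}(1)=0$, and it implies $c=0$.

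\emph{Step 4: necessity.} Suppose that $\cC(\rho_{s'})=\cC(\rho_s)$ with $0\le s'<s\le1$. By Eq.~(\ref{nodeath}) this value is positive, so $s'>0$. Let $\mathbf m$ be any optimal unit vector for $\rho_s$, and let $\mathbf n=(m_x,m_y,sm_z)$. Step 1 gives
\begin{align}
\cC(\rho_s)&=G(s,\mathbf n)\ge G(s',\mathbf n)\notag\\
&\ge\cC(\rho_{s'})\big[m_x^2+m_y^2+(s/s')^2m_z^2\big].\label{equator}
\end{align}
Hence $m_z=0$ and $G(s',\mathbf m)=G(s,\mathbf m)$. A convex nondecreasing function with equal values at $s'$ and $s$ is constant on $[0,s]$. After rotating $\mathbf m$ onto the $x$ axis, we get $\cC(\rho_s)=M_{xx}(s)=f$. By Step 2, $M_{xx}(1)=f$ too.

Result 1 now gives $f=\cC(\rho_s)\le\cC(\rho)\le M_{xx}(1)=f$. So the only value that can be taken twice is the initial one. Together with monotonicity and continuity, this proves the dichotomy. Moreover, the $x$ axis is an eigenvector of $M(1)$, so $M_{xz}(1)=0$ and (i) holds. Finally, Eq.~(\ref{equator}) for the pair $(s',1)$ shows that every optimal vector for $\rho$ has $m_z=0$. Thus, at $s=1$,
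\begin{equation}
(M_{yy}-f)y^2+2M_{yz}y+M_{zz}-f>0
\end{equation}
for all real $y$, which gives (ii).

\emph{Step 5: sufficiency.} Under (i), $M(s)$ is the direct sum of $f$ and its $yz$ block. Since $c=0$, Eqs.~(\ref{GM}) and (\ref{G0}) give $M(s)\ge\mathrm{diag}(f,f,s^2g)$, and Eq.~(\ref{sandwich}) follows. If $\rho$ is real, then in a real eigenbasis $\sigma_y$ is imaginary and $\sigma_z$ is real. Hence $M_{yz}=0$ and the upper bound is attained.

Now assume (ii) as well. If $M_{yy}(1)>f$, both eigenvalues of the $yz$ block exceed $f$ at $s=1$, and by continuity near $s=1$. If $M_{yy}(1)=f$, the argument for Eq.~(\ref{cross}) applies also to the $y$ axis. Then $M(s)=\mathrm{diag}(f,f,M_{zz}(s))$ with $M_{zz}(1)>f$. In both cases $\cC(\rho_s)=f$ near $s=1$. \hfill$\square$

\medskip
Since $W=\int w_\theta\,d\theta/\cosh\pi\theta$, the Hermiticity that LQU needs for each $\theta$ is needed by LQFI only on average. This reflects a known contrast in the theory of sufficient channels, where operators such as $w_\theta$ play a central role \cite{Petz}: preserving the Wigner-Yanase metric implies recoverability, while preserving the usual quantum Fisher information does not \cite{Gao}. For correlations it has the following consequence.

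\paragraph*{\bf Result 4 (LQFI freezes far more often than LQU):} \emph{Let $d\ge2$, and fix a final state $P\oplus R$ with $P\neq R$ and least eigenvalue $\varepsilon>0$. If its Fisher value satisfies $f<2(d-1)\varepsilon$, then LQFI freezes for some $X$. The pairs $P,R>0$ for which LQU freezes for some $X$ form a set of measure zero.}

The first hypothesis defines a nonempty open set, because $f\to0$ as $R\to P$.

\emph{Proof.} Take a singular value decomposition $W=\sum_kW_k\ket{a_k}\bra{b_k}$, and set $Y=\sum_ky_k\ket{a_k}\bra{b_k}$ with $y_k\in[-1,1]$. The Hermiticity conditions in Eq.~(\ref{condQ}) hold. The trace condition is one real homogeneous linear equation for the $y_k$. An extreme point of its solution set in the cube has at least $d-1$ coordinates equal to $\pm1$. For this choice,
\begin{equation}
g=4\sum_{i,j}\frac{P_iR_j}{P_i+R_j}\|\Pi_iY\Pi_j'\|_2^2\ge2\varepsilon(d-1)>f>0,
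\end{equation}
and Eq.~(\ref{sandwich}) gives a plateau.

If LQU freezes, then $Y\ne0$, and Eq.~(\ref{condU}) gives $Y=Y^\dagger$ and $w_\theta Y=Yw_\theta^{-1}$. For small $\theta$, this implies
\begin{equation}
\{\ln w_\theta,Y\}=0,\qquad\{h,Y\}=0,\label{anti}
\end{equation}
where $h=\ln P-\ln R$ and the second relation is the derivative of the first. Consequently $\det(h\otimes\openone+\openone\otimes h)=0$. This determinant is real analytic on the convex set of pairs $P,R>0$, and it is nonzero at $P=2R$. Its zero set therefore has measure zero. \hfill$\square$

\paragraph*{\bf Result 5 (all two-qubit states with frozen LQU):} \emph{Consider the density matrices}
\begin{align}
\rho^{\rm I}&=\tfrac14(1+x\sigma_x\tau_x+b\tau_z)(1+z\sigma_z\tau_z),\notag\\
\rho^{\rm II}&=\tfrac14(1+x\sigma_x\tau_x)(1+z\sigma_z\tau_z+b\tau_x),\\
\rho^{\rm III}&=\xi\frac{1+x\sigma_x}{2}\otimes\ket0\bra0+(1-\xi)\frac{1+z\sigma_z}{2}\otimes\ket1\bra1,\notag
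\end{align}
\emph{and let $\psi(x,b)=x^2/(1+\sqrt{1-x^2-b^2})$. Then}
\begin{align}
\cU(\rho^{\rm I}_s)&=\min\{\psi(z,0),\psi(sx,b)\},\notag\\
\cU(\rho^{\rm II}_s)&=\min\{\psi(z,b),\psi(sx,0)\},\label{three}\\
\cU(\rho^{\rm III}_s)&=\min\{(1-\xi)\psi(z,0),\xi\psi(sx,0)\}.\notag
\end{align}
\emph{Up to a rotation of $A$ about $z$ and a unitary on the partner, the two-qubit states with frozen LQU are exactly the members of these families for which, at $s=1$, the first entry of the minimum is positive and smaller than the second.}

Family I contains the Bell-diagonal examples ($b=0$), and it is the family found for the discord in Ref.~\cite{Chanda}.

\emph{Proof.} Dephasing replaces $x$ by $sx$ in each family. The function $\psi(x,b)$ is the skew information of a qubit whose Bloch components across and along the observable are $x$ and $b$. A controlled-NOT gate turns $\rho^{\rm I}$ or $\rho^{\rm II}$ into a product of two such qubits, and $\rho^{\rm III}$ is a direct sum of two. This gives $M_{xx}$ and $M_{zz}$ as the two entries in Eq.~(\ref{three}). As $M_{xx}$ is constant, (i) holds by Step 2. The states are real, so Eq.~(\ref{sandwich}) gives Eq.~(\ref{three}).

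Conversely, let LQU freeze, so that $P\ne R$, $Y\ne0$ and Eq.~(\ref{condU}) holds. First let $P,R>0$. Since $h\ne0$ anticommutes with $Y=Y^\dagger$, the matrix $Y$ either has rank one or is traceless.

If $Y=x\ket0\bra0$, Eq.~(\ref{anti}) gives $w_\theta\ket0=\ket0$ for small $\theta$. Hence $(\ln P)^k\ket0=(\ln R)^k\ket0$ for all $k$. As $P\ne R$, these vectors cannot span $\mathbb C^2$. So $\ket0$ is an eigenvector of $P$ and $R$ with a common eigenvalue, which is family III.

If $Y=x\tau_x$, Eq.~(\ref{anti}) puts $\ln w_\theta$ in the span of $\tau_y$ and $\tau_z$. Thus $\Tr h=0$ and $\Tr(\tau_xw_\theta)=0$. Write $\ln P=\alpha+\mathbf p\cdot\boldsymbol\tau$ and $\ln R=\alpha+\mathbf q\cdot\boldsymbol\tau$. The orders $\theta$, $\theta^2$ and $\theta^3$ of $\Tr(\tau_xw_\theta)=0$ give
\begin{equation}
p_x=q_x,\quad(\mathbf p\times\mathbf q)_x=0,\quad p_x(|\mathbf p|^2-|\mathbf q|^2)=0.
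\end{equation}
A rotation of the partner about $x$ then achieves $p_y=q_y=0$. If $p_x=0$, then $P$ and $R$ are diagonal with equal determinants. They can be written as $(1+b\tau_z)(1\pm z\tau_z)/4$, and $X\propto\tau_x(1-z\tau_z)$, which is family I. If $p_x\ne0$, then $q_z=-p_z$. Hence $R=\tau_xP\tau_x$ and $X=xP\tau_x$, which is family II.

It remains to treat singular blocks. Conjugation by $\sigma_x$ exchanges $P$ and $R$ and preserves each family. We may thus take $P=\alpha\ket e\bra e$ and $Y=\ket e\bra\chi$. If $R\ket e=0$, then $f=1\ge M_{zz}$, contrary to (ii). Otherwise, Hermiticity of $w_\theta^\dagger Y=(R/\alpha)^{i\theta}\ket e\bra\chi$ makes $(R/\alpha)^{i\theta}\ket e$ a real multiple of $\ket\chi$. This vector has constant nonzero norm, so by continuity it is independent of $\theta$. It is therefore an eigenvector of $R$ with eigenvalue $\alpha$.

If $R$ is invertible, this is family III. If not, $R=\alpha\ket{e'}\bra{e'}$, where we choose $\langle e'|e\rangle>0$, and $\ket\chi=x\ket{e'}$ with $x$ real. There is a basis in which $\ket e$ is real and $\ket{e'}=\tau_x\ket e$. Then $R=\tau_xP\tau_x$ and $X=xP\tau_x$, which is family II. \hfill$\square$

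\paragraph*{\bf Result 6 (the Heisenberg model):} \emph{For the thermal state (\ref{gibbs}), freezing occurs in exactly two regimes.}

\emph{(a) Both LQFI and LQU freeze if}
\begin{equation}
B=0,\quad\Gamma_z^2-D_z^2=J_xJ_y,\quad0<|J_z|<r_1.\label{regA}
\end{equation}
\emph{In this case $\cU(\rho_s)=1-\sqrt{1-\cQ(\rho_s)}$, with}
\begin{equation}
\cQ(\rho_s)=\min\{\tanh^2\beta J_z,\;s^2\tanh^2\beta r_1\}.\label{QA}
\end{equation}

\emph{(b) LQFI freezes while LQU strictly decays if}
\begin{equation}
J_z=0,\quad r_1S_3=r_3S_2,\quad0<|B|<\frac{r_1(C_2+C_3)}{2\sqrt{C_2C_3}}.\label{regB}
\end{equation}
\emph{In this case}
\begin{equation}
\cQ(\rho_s)=\min\Big\{\frac{C_3-C_2}{C_3+C_2},\;\frac{s^2S_2^2}{C_2C_3}\Big\}.\label{QB}
\end{equation}

\emph{Proof.} Consider any $X$ state with positive populations and $u,v\ge0$ not both zero. The matrix $Y$ is antidiagonal, with entries $y_1=u/\sqrt{\rho_{11}\rho_{44}}$ and $y_2=v/\sqrt{\rho_{22}\rho_{33}}$. Put $\omega_1=\rho_{11}/\rho_{33}$ and $\omega_2=\rho_{22}/\rho_{44}$. Then $w_\theta$ and $W$ are diagonal, with entries $\omega_k^{i\theta}$ and $W_k=2\sqrt{\omega_k}/(1+\omega_k)$.

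For $e^{i\phi}Y$, Eq.~(\ref{condQ}) reads $e^{2i\phi}y_1W_2=y_2W_1$ and $e^{2i\phi}y_1W_1=y_2W_2$, since both traces vanish. Equation~(\ref{condU}) reads $e^{2i\phi}y_1=y_2(\omega_1\omega_2)^{i\theta}$. So we may take $\phi=0$, and (i) becomes
\begin{align}
\text{LQU:}&\quad y_1=y_2,\ \ \omega_1\omega_2=1;\notag\\
\text{LQFI:}&\quad y_1=y_2,\ \ (\omega_1\omega_2=1\text{ or }\omega_1=\omega_2).
\end{align}
The state is real, so under (i) it freezes exactly when $0<f<M_{zz}(1)$. For LQFI,
\begin{align}
f&=\frac{(\rho_{11}-\rho_{33})^2}{\rho_{11}+\rho_{33}}+\frac{(\rho_{22}-\rho_{44})^2}{\rho_{22}+\rho_{44}},\notag\\
M_{zz}(s)&=4s^2\Big(\frac{u^2}{\rho_{11}+\rho_{44}}+\frac{v^2}{\rho_{22}+\rho_{33}}\Big),\label{fX}
\end{align}
where the second line adds the contributions of the two $2\times2$ blocks \cite{Yurischev}.

For the state (\ref{gibbs}), $\omega_1\omega_2=\rho_{11}/\rho_{44}$ equals one exactly when $B=0$. Then $y_k=\tanh\beta r_k$, and $r_1=r_2$ is the relation $\Gamma_z^2-D_z^2=J_xJ_y$. The state is $\rho^{\rm I}$ with $b=0$, $x=\tanh\beta r_1$ and $z=-\tanh\beta J_z$. Equations~(\ref{three}) and (\ref{fX}) give (a).

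The remaining possibility for LQFI is $\rho_{11}\rho_{44}=\rho_{22}\rho_{33}$ with $u=v$. The block determinants are
\begin{equation}
\rho_{11}\rho_{44}-u^2=\frac{e^{-2\beta J_z}}{Z^2},\quad\rho_{22}\rho_{33}-v^2=\frac{e^{2\beta J_z}}{Z^2},
\end{equation}
so it is equivalent to $J_z=0$ and $r_1S_3/r_3=S_2$. Then $M_{zz}(s)=s^2S_2^2/(C_2C_3)$ and
\begin{equation}
f=(\rho_{11}-\rho_{44})^2=\frac{4B^2S_2^2}{r_1^2(C_2+C_3)^2}=\frac{C_3-C_2}{C_3+C_2}.
\end{equation}
The requirement $0<f<M_{zz}(1)$ is the last condition in Eq.~(\ref{regB}). Since $B\ne0$, LQU violates (i), and it decays strictly by Result 3. \hfill$\square$

\medskip
Regime (a) realizes the known Bell-diagonal freezing \cite{Mazzola,Aaronson}. Regime (b) is of a different kind. Its two spins have equal nonzero magnetizations, which rules out frozen discord in the class studied in Ref.~\cite{Chanda}. It can be reached at every temperature by tuning the DM coupling alone, provided that $J_z=0$, $0<|B|<r_1$ and $\Gamma_z^2\ge J_xJ_y$. Indeed, the inequality in Eq.~(\ref{regB}) then holds automatically. Since $\sinh(\beta r)/r$ increases with $r$, the solution $r_2$ of $S_2=r_1S_3/r_3$ exceeds $r_1\ge|J_x+J_y|$, and so corresponds to a real $D_z$.

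A simple member of regime (b) has populations $(4,2,2,1)/9$ and $u=v=1/6$. For it,
\begin{equation}
\cQ(\rho_s)=\min\{1/9,\;9s^2/20\},
\end{equation}
so LQFI is unchanged until more than half of the coherence has been lost.

The couplings listed in Ref.~\cite{Gaidi} are $J_x=-1$, $J_y=-1.5$, $J_z=\pm2$ and $\Gamma_z=0.3$. They have $J_z\neq0$ and $\Gamma_z^2<J_xJ_y$, so they lie in neither regime for any $D_z$, $B$ or $T$. At those couplings a plateau can only be approximate.

\section{Concluding remarks}\label{sec6}

Results 1 and 3 together identify every pair of a qubit-qudit state and a unital channel on the qubit for which a nonzero LQFI or LQU is preserved. The channel must be a dephasing up to unitaries, and the frozen value depends only on the fully dephased state. A plateau cannot appear in the middle of a Markovian decay. Since neither quantifier increases under channels on the partner \cite{Girolami13,Girolami14}, the same conditions remain necessary for preserving the initial value when both parties are noisy.

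The greater robustness of LQFI reported in Ref.~\cite{Gaidi} holds in two precise senses. Compared with negativity, $\sqrt{\cQ(\rho_s)}$ stays above $s\cN(\rho)$, while $\cN(\rho_s)$ stays below it. Compared with LQU, LQFI can freeze for an open set of final states, and in the Heisenberg model it is the only one of the three quantifiers that can freeze in a magnetic field. The second comparison does not hold state by state: for $\rho^{\rm I}$ with $x=z\ne0$ and $b\ne0$, LQU freezes while $\cQ(\rho_s)=s^2x^2$. Nonunital noise, and measured parties larger than a qubit, are not covered by our analysis.

\end{document}
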